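\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exs}[thm]{Examples}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\dd{\partial}
\def\db{\overline{\partial}}
\def\Rm{{\rm Rm}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Differential Transcendence of Gravitational Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that no gravitational instanton of type ALG$^*$, ALH$^*$ or ALH has a differentially algebraic metric, in any system of local coordinates. In particular, the Tian--Yau metric on the complement of a smooth plane cubic has no finite expression in elementary, theta, modular, hypergeometric or Painlev\'e functions. No genericity assumption is made.
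\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

In 1978, Eguchi and Hanson \cite{EH} wrote down a complete Ricci-flat K\"ahler metric with algebraic coefficients. It is an example of a {\em gravitational instanton}: a complete, noncompact, nonflat hyperk\"ahler $4$-manifold with square integrable curvature. Sun and Zhang \cite{SZ} have shown that these manifolds fall into six families, called ALE, ALF, ALG, ALG$^*$, ALH and ALH$^*$. For the first two families there are finite formulas, in terms of algebraic functions and elliptic integrals \cite{GH, Kr, AH, CH}. The other four were obtained by Tian and Yau \cite{TY} and by Hein \cite{He} from existence theorems for the Monge--Amp\`ere equation.

Whether the Ricci-flat metrics produced by such theorems can be written in closed form is an old question (see \cite{Do, BHJ}). Work on it has led to integral equations and infinite series \cite{GMN, KTZ, FXY}. We know of no published proof that a closed form is impossible for any gravitational instanton.

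In this paper we answer the question negatively for every member of three of the four families. We take ``closed form'' in the wide sense of H\"older's theorem on the Gamma function \cite{Ho}: the coefficients of the metric, in some chart, are differentially algebraic. We shall prove the following ({\em cf.} Theorem~\ref{main} and Corollary~\ref{maincor}).

\begin{quotation}\noindent{\em Let $(M,g)$ be a gravitational instanton of type {\rm ALG}$^*$, {\rm ALH}$^*$ or {\rm ALH}. Then $g$ is not differentially algebraic in any chart. Along almost every geodesic, the sectional curvature of almost every parallel plane field containing the velocity satisfies no algebraic differential equation in the arc length.}\end{quotation}

This covers the Tian--Yau metrics on a del Pezzo surface minus a smooth anticanonical curve, and Hein's metrics on a rational elliptic surface minus a smooth fibre or a fibre with infinite monodromy. Our method does not settle the family ALG, and we prove nothing here about compact manifolds.

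In Section~\ref{metrics} we state the theorem and give two criteria for differential transcendence. The first is a form of Ostrowski's theorem \cite{Os} on the exponents of a differentially algebraic Dirichlet series. The second concerns half-integrals of periodic functions. Both will be applied to the exponentially small terms of the metric at infinity. The difficulty is to show that enough of these terms are present. This is a global matter, since the asymptotic models are themselves elementary.

In Section~\ref{circle} we treat the types ALG$^*$ and ALH$^*$. Up to a superexponentially small error, the metric is then given by a harmonic function $V$ on a flat $3$-manifold. For type ALG$^*$ we construct a holomorphic fibration of $M$ by cylinders. The Fourier coefficients of $V$ are read from the regularized length of its fibres, and we show that this length must have a logarithmic singularity. For type ALH$^*$ we use the periods of infinitely many elliptic fibrations to obtain the following ({\em cf.} Proposition~\ref{modes}).

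\begin{quotation}\noindent{\em The potential $V$ of an {\rm ALH}$^*$ gravitational instanton has a nonzero Fourier mode in every rational direction.}\end{quotation}

In Section~\ref{cyl} we treat type ALH, where isotrivial fibrations need a further argument. Section~\ref{appendix} is an appendix containing an arithmetic lemma and three analytic ones.

That the exponentially small terms should be governed by holomorphic curves is an idea of Ooguri and Vafa \cite{OV} and of Gaiotto, Moore and Neitzke \cite{GMN}; we use none of their predictions. Elliptic fibrations on ALH and ALH$^*$ spaces were constructed in \cite{CC1, CJL, HSVZ2}. We construct them again because we need their asymptotics to all orders.

\section{Differentially Algebraic Metrics}\label{metrics}

\begin{defin} A Riemannian metric is {\em differentially algebraic} in a chart if its coefficients in that chart are real analytic and, together with all their partial derivatives, generate a field of finite transcendence degree over $\R$.\end{defin}

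\begin{exs} Functions with this finiteness property are closed under algebraic operations, differentiation, composition, inversion, and integration of closed $1$-forms. They include the elementary, elliptic, theta and modular functions, and the hypergeometric and Painlev\'e functions with fixed parameters. Thus the Eguchi--Hanson, multi-Taub--NUT and Atiyah--Hitchin metrics are differentially algebraic. So is any K\"ahler metric with a differentially algebraic local potential.\end{exs}

On the bundle of orthonormal pairs $(e,e')$ of tangent vectors, define
\[\kappa_j(e,e') = (\nabla^j_{e,\ldots,e}\Rm)(e,e',e',e), \qquad j\geq 0 .\]
If the pair is transported in parallel along the geodesic with velocity $e$, then $\kappa_j$ is the $j$-th derivative of its sectional curvature.

\begin{thm}\label{main} On a gravitational instanton $M$ of type {\rm ALG}$^*$, {\rm ALH}$^*$ or {\rm ALH}, the functions $\kappa_0,\kappa_1,\kappa_2,\ldots$ are algebraically independent over $\C$.\end{thm}

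\begin{cor}\label{maincor} The metric of $M$ is not differentially algebraic in any chart. For $(e,e')$ outside a countable union of proper real analytic subsets, the sectional curvature of the transported pair satisfies no algebraic differential equation in the arc length.\end{cor}

\begin{proof} Einstein metrics are real analytic, so a relation among the $\kappa_j$ over an open subset of $M$ holds everywhere. In a chart, the $\kappa_j$ are polynomials in the eight components of $e,e'$, with coefficients in the differential field generated by the metric. This gives the first statement. An analytic function of one variable that satisfies an algebraic differential equation generates a differential field of finite transcendence degree over $\Q$. It therefore satisfies an autonomous equation with integer coefficients. There are countably many such equations, and each confines $(e,e')$ to a proper analytic subset.\end{proof}

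We now give the two criteria. Consider the integral domain of formal series
\[\sum_{\beta\geq 0} a_\beta(r)e^{-\beta r}, \qquad a_\beta\in\C[r^{1/2},r^{-1/2}],\]
having only finitely many exponents $\beta$ below any bound. A function has at most one asymptotic expansion of this form as $r\to\infty$, and polynomial relations pass from functions to their expansions. Each $\Q$-linear map $\psi:\R\to\Q$ defines a derivation $D_\psi$, which multiplies the term of exponent $\beta$ by $\psi(\beta)$. These derivations come from the exponential torus of differential Galois theory \cite{PS}. The next lemma is the form in which we use the argument of Ostrowski (see also \cite{Wa}).

\begin{lem}\label{torus} {\rm 1.} Let $E\subset(0,\infty)$ have finitely many elements below any bound, and assume that it spans an infinite dimensional $\Q$-vector space. There exist $\beta_1<\beta_2<\cdots$ in $E$ and $\Q$-linear maps $\psi_i$ such that $\psi_i(\beta_i)=1$ and $\psi_i$ vanishes on $E\cap(0,\beta_i)$.

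{\rm 2.} If $y_0,\ldots,y_{n-1}$ are series as above and the $n\times n$ matrix $(D_{\psi_i}y_j)$ has nonzero determinant, then the $y_j$ are algebraically independent over $\C$.\end{lem}

\begin{proof} 1. Take for $\beta_i$ the least element of $E$ outside the span of $\beta_1,\ldots,\beta_{i-1}$.

2. Apply the $D_{\psi_i}$ to a relation $Q(y)=0$ of least degree. One finds that all the partial derivatives of $Q$ vanish at $y$, a contradiction.\end{proof}

\begin{prop}\label{half} Let $G(s)=\sum_{k\geq1}c_ke^{-ks}$ converge for $\re s$ large. Assume that $G$ extends holomorphically to the complement of a countable closed set $S=S+2\pi i$, and has a simple pole at an isolated point $s_0$ of $S$. Then
\[\Phi(s)=\sum_{k\geq1}c_kk^{-1/2}e^{-ks}\]
and its derivatives are algebraically independent over $\C$.\end{prop}

\begin{proof} We may assume that $S$ misses a right half-plane $H$ on which the series converge. Choose $|\alpha|<\pi/2$ so that the ray $s_0+e^{i\alpha}[0,\infty)$ meets $S$ only at $s_0$. The same is then true of its $\epsilon$-neighbourhood $U$, for small $\epsilon$. On $H$ we have
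\[\Phi(s)=\pi^{-1/2}\int_0^{e^{i\alpha}\infty}G(s+y)\,y^{-1/2}\,dy .\]
Write $G=A/(s-s_0)+G_1$, where $A\neq 0$ and $G_1$ is holomorphic on $U$ and $O(1/|s|)$ there. Integrating the two terms separately shows that $\Phi-A\sqrt\pi\,(s-s_0)^{-1/2}$ extends holomorphically to $U$.

Put $s_n=s_0+2\pi in$ and $f_n=-2A\sqrt\pi\,(s-s_n)^{-1/2}$. By periodicity, continuation around $s_n$ within $H\cup(U+2\pi in)$ takes $\Phi$ to $\Phi+f_n$. It fixes $f_l$ for $l\neq n$. So if $\Phi$ satisfies $Q(y,y',\ldots,y^{(m)})=0$, with $Q$ of total degree $d\geq1$, then so does $\Phi+\sum_{n\in I}f_n$ for every finite set $I$.

Fix $s\in H$ and let $v_n=(f_n(s),\ldots,f_n^{(m)}(s))$. Take the alternating sum of these equations over all subsets $I$ of a set of $d$ indices. It shows that the polar form of the top homogeneous part of $Q$ vanishes at $(v_{n_1},\ldots,v_{n_d})$ whenever the $n_i$ are distinct. By Vandermonde's formula, any $m+1$ of the $v_n$ form a basis of $\C^{m+1}$. The polar form is therefore zero, a contradiction.\end{proof}

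We end this section with some notation. The end of $M$ will carry a function $r$ tending to infinity. For a tensor on the end, or on a double cover of it, $\cO(h)$ means that the tensor and each of its covariant derivatives are $O(h)$. A tensor is {\em negligible} if it is $\cO(e^{-Nr})$ for every $N$, and $\equiv$ denotes equality up to a negligible tensor. The {\em frequencies} of a flat torus $\R^d/\Gamma$ are the elements of the lattice $L=\{\mu \mid \mu\cdot\Gamma\subset2\pi\Z\}$. The K\"ahler forms of $M$ are $\omega_1,\omega_2,\omega_3$ and its complex structures are $J_1,J_2,J_3$. In formulas for $\omega_i$, the triple $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

\section{Ends with a Collapsing Circle}\label{circle}

\subsection{The Gibbons--Hawking potential.}

Let $V$ be a positive harmonic function on a flat $3$-manifold with coordinates $x_1,x_2,x_3$. Let $\Theta$ be a connection on a circle bundle over it, with $d\Theta=*dV$. Let $K$ generate the circle action, with period $2\pi$. The formulas
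\begin{equation}\label{GH}
g=V|dx|^2+V^{-1}\Theta^2,\qquad \omega_i=dx_i\wedge\Theta+V\,dx_j\wedge dx_k
\end{equation}
define a hyperk\"ahler structure \cite{GH}. After scaling the metric, the two models we need have the following potentials $V^0$, with $b>0$ and $r$ large.
\begin{itemize}
\item ALH$^*$: $(x_1,x_2)$ lies in a flat torus, $r=x_3$ and $V^0=br$.
\item ALG$^*$: $x_1\in\R/2\pi\Z$, $r=(x_2^2+x_3^2)^{1/2}$ and $V^0=b\log r+b_0$. One divides by an involution $\iota$ that covers $x\mapsto-x$ and reverses $K$. We shall work on the double cover.
\end{itemize}
Let $\omega_i^0$ be the forms of the model. We use the following known facts. The end of $M$ can be identified with that of the model so that, for some $\delta>0$,
\begin{enumerate}
\item[(A)] $\omega_i-\omega_i^0$ is $\cO(e^{-\delta r})$ for type ALH$^*$, and $\cO(r^{-\delta})$ for type ALG$^*$;
\item[(B)] two of the three Lie derivatives ${\mathcal L}_K\omega_i$ are negligible.
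\end{enumerate}
Indeed, an ALH$^*$ space is a generalized Tian--Yau space, by \cite{SZ} and \cite[Theorem~1.4]{HSVZ2}. In a tubular neighbourhood of the compactifying elliptic curve, the K\"ahler form differs from that of the model by $\cO(e^{-\delta r})$, and the holomorphic $2$-form differs from that of the model by $\cO(e^{-\delta r^2})$ \cite[Proposition~3.4]{HSVZ}.

For type ALG$^*$, (A) is the definition. Chen and Viaclovsky \cite{CV} show that $(M,J_1)$ has an elliptic fibration asymptotic to $(x_2+ix_3)^2$, with a fibre of type ${\rm I}_\nu^*$ at infinity. Translation of the fibres along the vanishing cycle is a circle action on the double cover. It preserves $\omega_2+i\omega_3$ and is asymptotic, at a polynomial rate, to the action of the model. We choose the identification to be equivariant.

\begin{prop}\label{potential} The coordinates $x_i$ can be changed so that (\ref{GH}) holds for $M$ up to negligible terms, where $V$ and $\Theta$ are invariant under $K$ and
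\[d\Theta\equiv *dV,\qquad \Delta V\equiv0,\qquad V-V^0\to0 .\]
Here $\Delta$ is the flat Laplacian. For type {\rm ALG}$^*$, $\iota$ still covers $x\mapsto -x$, and $V$ is even.\end{prop}

\begin{proof} Let $\alpha$ be the third Lie derivative. Applying ${\mathcal L}_K$ to the relations $\omega_1^2=\omega_2^2=\omega_3^2$ and $\omega_i\wedge\omega_j=0$ shows that the self-dual part of $\alpha$ is negligible. As $d\alpha=0$, we also have $d^*\alpha\equiv0$. The average of $\alpha$ under the circle action is zero. The Weitzenb\"ock formula and Lemma~\ref{agmon} now give $\alpha\equiv0$. Thus $g$ and the $\omega_i$ differ negligibly from their averages $\bar g$ and $\bar\omega_i$.

The $1$-forms $-\bar\omega_i(K,\cdot)-dx_i$ are closed, come from the base, and decay by (A). Their periods on loops of bounded length are therefore zero. For type ALG$^*$ they are odd under $\iota$, so they also have period zero on the circles $\{x_1=0,\ r={\rm const}\}$. Hence they are exact, equal to $dh_i$. We take $h_i$ exponentially decaying for type ALH$^*$ and odd for type ALG$^*$. Since $dh_i\to0$, the functions $x_i+h_i$ are coordinates near infinity, and we rename them $x_i$.

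Put $V=1/\bar g(K,K)$ and $\Theta=V\bar g(K,\cdot)$. Writing $g$ and $\omega_i$ in the orthogonal frame $K,J_1K,J_2K,J_3K$ gives (\ref{GH}) up to negligible terms. Then $d\omega_i=0$ gives $d\Theta\equiv*dV$, and so $\Delta V\equiv0$. The remaining statements follow from (A) and the construction.\end{proof}

We record three consequences. Let $e_0=V^{1/2}K$ and let $e_l$ be the horizontal lift of $V^{-1/2}\dd_l$. Up to negligible terms this frame is orthonormal, and its connection coefficients are $V^{-3/2}$ times linear forms in $dV$. The part of the sectional curvature of $(e_l,e_0)$ that involves second derivatives of $V$ comes from $-\nabla^2|K|(e_l,e_l)/|K|$. Therefore
\begin{equation}\label{curv}
\kappa_j(e_l,e_0)\equiv\tfrac12V^{-2-j/2}\,\dd_l^{\,j+2}V+R_j ,
\end{equation}
where $R_j$ is a linear combination of terms $V^{-1-j/2-m}\,\dd^{\alpha_1}V\cdots\dd^{\alpha_m}V$ with $m\geq2$ and all $|\alpha_i|\geq1$.

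Next, put $s=x_3+ix_1$. The $J_2$-holomorphic $2$-form is
\begin{equation}\label{omega}
\Omega=\omega_3+i\omega_1\equiv ds\wedge(\Theta-iV\,dx_2),
\end{equation}
and so $\db s\equiv0$. For the rest of Section~\ref{circle}, ``holomorphic'' refers to $J_2$.

Finally, suppose that $f$ and its derivatives have polynomial growth and that $\db f\equiv0$. Then $\db(Kf)\equiv0$, and Lemma~\ref{agmon} gives $Kf\equiv0$. So the circle average $f_{\rm av}$ satisfies
\begin{equation}\label{CR}
f_{\rm av}\equiv f,\qquad(\dd_3+i\dd_1)f_{\rm av}\equiv0,\qquad\dd_2f_{\rm av}\equiv0 .
\end{equation}

\subsection{Type ALG$^*$.}

Write $V=\sum_{k\in\Z}V_k(x_2,x_3)e^{-ikx_1}$. The function $V_0-V^0$ is even, tends to zero and has negligible Laplacian. Hence
\[V_0=b\log r+b_0+O(r^{-2}),\]
and the derivatives of $V_0$ of positive order are $O(r^{-1})$.

Extend $V-V_0$ to the whole plane by means of a cutoff function. For $k\geq1$, the functions $f_k=(k^2-\Delta)V_k$ are negligible, with bounds decreasing rapidly in $k$. Moreover $V_k$ is the convolution of $f_k$ with the Bessel function $K_0(kr)/2\pi$. Put
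\[c_k=\int_{\R^2}f_k\,e^{kx_3}\,dx_2\,dx_3 .\]
The kernel is asymptotic to $(8\pi kr)^{-1/2}e^{-kr}$, and its integral over $x_2$ is $e^{-k|x_3|}/2k$. So, as $r\to\infty$ and for every $N$,
\begin{align}
V_k(0,r)&=(8\pi kr)^{-1/2}e^{-kr}\,(c_k+o(1)),\label{far}\\
\int_\R V_k(x_2,r)\,dx_2&=\frac{c_k}{2k}\,e^{-kr}+O(e^{-Nr}).\label{line}
\end{align}
The same representation shows that each derivative of $V_k$ is $O(r^{-1/2}e^{-kr})$. It also shows that the modes with $|k|>N$ have sum $\cO(e^{-(N+1/2)r})$.

The curvature will be computed from (\ref{far}), and the complex geometry from (\ref{line}). The half-integral power of $k$ by which they differ is what makes the metric transcendental.

\begin{prop}\label{pole} The series $G(s)=\sum_{k\geq1}c_ke^{-ks}$ satisfies the hypotheses of Proposition~\ref{half}.\end{prop}

\begin{proof} {\em Step 1: a holomorphic function.} The function $2\cosh s$ is invariant under $\iota$, so it is defined on the end of $M$. Lemma~\ref{dbar} gives a holomorphic function $u=2\cosh s+f$ on $M$, with $f$ as in (\ref{CR}). Integrating in $x_2$, we get $f\equiv f_\pm(s)$ where $\pm x_2\geq0$. The limits $f_\pm$ are holomorphic on the whole cylinder $\C/2\pi i\Z$ and have polynomial growth, so they are constant. Comparing them along $x_2=0$ shows that they are equal. We may thus assume that $u\equiv2\cosh s$.

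For large $R$, let $\mathcal U$ be the region where $r\geq R$ and ${\rm dist}(s,\pi i\Z)\geq e^{-r}$. There the equation $u=2\cosh\tilde s$ defines a holomorphic function $\tilde s\equiv s$, and $du\neq0$. Let $S\subset\C/2\pi i\Z$ consist of $0$, $\pi i$, and those $\sigma$ for which $2\cosh\sigma$ is a critical value of $u$. Outside $\mathcal U$, the function $u$ tends to $\pm2$ at infinity. A holomorphic function has only finitely many critical values on a compact set. Hence $S$ is compact and can accumulate only at $0$ and $\pi i$.

\smallskip
{\em Step 2: the fibres.} Let $\sigma\notin S$ and $T_\sigma=R+2+\log^+(1/{\rm dist}(\sigma,\pi i\Z))$. The smooth curve $F_\sigma=u^{-1}(2\cosh\sigma)$ has exactly two ends. They are the half-cylinders
\[E^\pm_\sigma=\{\tilde s=\sigma,\ \pm x_2\geq T_\sigma\},\]
which embed disjointly in $M$ because $\iota$ takes $\tilde s$ to $-\tilde s$. The holomorphic $1$-form $\eta=2\sinh\sigma\cdot\Omega/du$ has no zero on $F_\sigma$. By (\ref{omega}), $\eta\equiv\Theta-iV\,dx_2$ on the ends. Its period around each end is thus $2\pi$. The function $Y=\exp(i\int\eta)$ identifies the two ends with punctured neighbourhoods of $\infty$ and of $0$, so $\eta$ has a simple pole at each puncture. Counting the degree of the canonical divisor shows that $F_\sigma$ has a single noncompact component, and that $Y$ maps it isomorphically onto $\C^*$.

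\smallskip
{\em Step 3: their regularized length.} Locally in $\sigma$, normalize $Y$ by a holomorphic section of $u$. Then $h=\log|Y|$ is pluriharmonic, and $dh\equiv V\,dx_2$ along the ends of the fibres. Put $\ell(y)=b\log|y|+b_0$ and
\[H_\pm(x)=\int_0^{x_2}\ell(y)\,dy+\int_{\pm\infty}^{x_2}\big(V(x_1,y,x_3)-\ell(y)\big)\,dy .\]
We have $\dd_2H_\pm=V$. Also $\Delta H_\pm\equiv0$, since $\Delta V\equiv0$ and $\dd_2V\to0$. As $x_2\to\pm\infty$ we therefore get $h\equiv P_\pm(s)+H_\pm$, with smooth functions $P_\pm$. On invariant functions the Laplacian of $g$ is $V^{-1}\Delta$, up to negligible terms. Since $h$ is harmonic, so are the $P_\pm$. The difference $P=P_+-P_-$ does not depend on the normalization of $Y$. It is thus a single-valued harmonic function on the complement of $S$.

When $|\re\sigma|$ is large, the whole cylinder $\{\tilde s=\sigma\}$ lies in $\mathcal U$. Then, for every $N$,
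\[P(\sigma)=\int_\R\big(V(\im\sigma,y,\re\sigma)-\ell(y)\big)\,dy+O(e^{-N|\re\sigma|}).\]
In particular
\begin{equation}\label{slopes}
P(\sigma)=\pi b\,|\re\sigma|+o(1)\qquad\mbox{as }\re\sigma\to\pm\infty .
\end{equation}
For $\re\sigma$ large, (\ref{line}) identifies the Fourier series of this harmonic function as
\[P(\sigma)=\pi b\re\sigma+\re\sum_{k\geq1}\frac{c_k}{k}e^{-k\sigma}.\]
Hence $G$ converges there, and $G=\pi b-2\,\dd P/\dd\sigma$ extends to the complement of $S$.

\smallskip
{\em Step 4: the singularities.} The sets $Y(E_\sigma^\pm)$ are disjoint neighbourhoods of $\infty$ and $0$, and $h$ has bounded oscillation on the boundary of each. So $h(p_+)-h(p_-)\geq-C$ for $p_\pm\in\dd E_\sigma^\pm$. For bounded $\sigma$ this gives $P(\sigma)\geq-CT_\sigma\log T_\sigma$. In particular
\[P(\sigma)\geq-C|\sigma-\sigma_0|^{-1/2}\qquad\mbox{near each }\sigma_0\in S .\]
Let $\sigma_0$ be an isolated singularity. The mean of $P$ on the circle $|\sigma-\sigma_0|=\epsilon$ is $O(|\log\epsilon|)$, so the mean of $|P|$ is $O(\epsilon^{-1/2})$. The Laurent coefficients of negative order therefore vanish, and $P=m\log|\sigma-\sigma_0|+{\rm harmonic}$. If $m\neq0$, then $G$ has a simple pole at $\sigma_0$.

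Suppose that this never happens. Then the points of $S$ other than $0$ and $\pi i$ are removable. These two points become isolated, and are removable too. So $P$ is harmonic on the cylinder, and its mean on $\{\re\sigma=x\}$ is an affine function of $x$. This contradicts (\ref{slopes}), as $b>0$. After deleting the removable points from $S$ and lifting it to $\C$, we have the hypotheses of Proposition~\ref{half}.\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for type {\rm ALG}$^*$] We restrict all functions to $x_2=0$, $x_3=r$. Consider those functions $h(r,x_1)$ whose Fourier coefficients satisfy $h_k=O(r^{C_k}e^{-|k|r})$ and for which
\[h=\sum_{|k|\leq N}h_k(r)e^{-ikx_1}+O(e^{-(N+1/2)r})\qquad\mbox{for all }N .\]
They form a ring. It contains the negligible functions, the derivatives of $V$ and, by the binomial series, the real powers of $V$. To such an $h$ attach the formal series
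\[[h]=\sum_{k\geq0}e^{kr}h_k(r)X^k .\]
All estimates for these series are meant coefficient by coefficient. Modes of opposite signs contribute only exponentially small terms to a product, so $[hh']=[h][h']+O(e^{-r})$.

We have $[V^p]=V_0^p(1+O(r^{-1/2}))$, and $[\dd^\alpha V]=O(r^{-1/2})$ for $|\alpha|\geq1$. Take $l=1$ in (\ref{curv}). Then $[R_j]=O(r^{-1})$, and (\ref{far}) gives
\[y_j(r):=2(8\pi r)^{1/2}V_0^{2+j/2}\,[\kappa_j(e_1,e_0)]\ \longrightarrow\ \sum_{k\geq1}(-ik)^{j+2}c_kk^{-1/2}X^k .\]
For $X=e^{-s}$ the limit is $i^{j+2}\Phi^{(j+2)}(s)$.

Suppose that $Q(\kappa_0,\ldots,\kappa_n)=0$ with $Q\neq0$. Rescale the variables of $Q$ as in the definition of $y_j$, and divide by the largest absolute value of a coefficient. All the factors involved lie between two powers of $r$. We obtain polynomials $Q_r$ of fixed degree and of norm one, with $Q_r(y_0(r),\ldots,y_n(r))\to0$. A limit point of the $Q_r$ gives a nonzero polynomial relation among $\Phi'',\ldots,\Phi^{(n+2)}$. This contradicts Propositions~\ref{pole} and~\ref{half}.\end{proof}

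\subsection{Type ALH$^*$.}

Let $L$ be the lattice of frequencies of the base torus, and write $x=(x_1,x_2)$. Separation of variables in $\Delta V\equiv0$ gives an asymptotic expansion, which may be differentiated term by term:
\[V\sim br+\sum_{0\neq\mu\in L}c_\mu e^{-|\mu|r+i\mu\cdot x}=br+\sum_{\beta>0}v_\beta(x)e^{-\beta r}.\]

\begin{prop}\label{modes} For every primitive $\lambda\in L$ there is an integer $k\neq0$ with $c_{k\lambda}\neq0$.\end{prop}

\begin{proof} Rotate $(x_1,x_2)$ and $(\omega_1,\omega_2)$ so that $\lambda\cdot x=\rho x_1$, where $\rho=|\lambda|$. Lemma~\ref{dbar} gives a holomorphic function $u=e^{\rho s}+f$ on $M$. By (\ref{CR}) and Lemma~\ref{fourier}, $f$ is asymptotic to a power series in $e^{-\rho s}$. Thus $u:M\to\C$ is proper, it has a finite set $\Sigma$ of critical values, and its smooth fibres are tori. Inverting the series gives, for each $N$, a polynomial $p_N$ such that
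\[s_N:=\rho^{-1}\log u+p_N(1/u)=s+\cO(e^{-2Nr}).\]

Let $A,B$ be an oriented basis of the homology of a distant fibre, $A$ being the class of the circle orbit. Let $\varpi_A,\varpi_B$ be the periods of $\Omega/du$, and let $\tau=\varpi_B/\varpi_A$. The fibre is within $\cO(e^{-Nr})$ of a torus $\{s={\rm const}\}$. On it, (\ref{omega}) gives $\Omega/ds_N=\Theta-iV\,dx_2+\cO(e^{-Nr})$. As $N$ is arbitrary, we may absorb powers of $r$ into the errors and write
\[\varpi_A\,du=(2\pi+O(e^{-Nr}))\,ds_N,\qquad\im\tau=\frac1{2\pi}\oint V\,dx_2+O(e^{-Nr}).\]

Assume that all the $c_{k\lambda}$ vanish. The last integral is then a positive multiple of $r$, up to a negligible term. So for some $a>0$ the harmonic function $\im\tau-a\re s_N$ of $u$ is $O(|u|^{-N/\rho})$. It follows that the holomorphic $1$-form $d\tau-(ia/2\pi)\varpi_A\,du$ vanishes to infinite order at $u=\infty$. Therefore
\[\tau'(u)=c\,\varpi_A(u),\qquad c=ia/2\pi\neq0 .\]

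Continue this identity to $\C\setminus\Sigma$. The monodromy of the periods lies in ${\rm SL}_2(\Z)$, so their Wronskian $\varpi_A^2\tau'=c\,\varpi_A^3$ is single-valued. Since $\tau$ is not constant, an integral combination of $\varpi_A$ and $\varpi_B$ whose cube is $\varpi_A^3$ must be $\varpi_A$. Hence $\varpi_A$ and $\im\tau$ are single-valued.

Near a point of $\Sigma$, the positive harmonic function $\im\tau$ is bounded below by a positive constant. The function $|\varpi_A|^2\im\tau$ is integrable there, being a constant multiple of the density of the push-forward of the volume. So $\varpi_A$ is locally square integrable, and extends to an entire function. Then $\tau$ is entire and nonconstant with $\im\tau\geq0$. This contradicts Liouville's theorem.\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for type {\rm ALH}$^*$] By Proposition~\ref{modes} and Lemma~\ref{lengths}, the set $E=\{\beta\mid v_\beta\neq0\}$ spans an infinite dimensional $\Q$-vector space. Let $\beta_i,\psi_i$ be as in Lemma~\ref{torus}. Fix $n$, and a point $x$ at which $v_{\beta_1},\ldots,v_{\beta_n}$ do not vanish. The series $D_{\psi_i}V$ begins with $v_{\beta_i}e^{-\beta_ir}$. Take $l=3$ in (\ref{curv}). The term of least exponent in $D_{\psi_i}\kappa_j$ is then
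\[(br)^{-2-j/2}\Big(\tfrac12(-\beta_i)^{j+2}v_{\beta_i}(x)+O(1/r)\Big)e^{-\beta_ir}.\]
By Vandermonde's formula, $\det(D_{\psi_i}\kappa_j)\neq0$ for $1\leq i\leq n$ and $0\leq j<n$. Lemma~\ref{torus} gives the result.\end{proof}

\section{Cylindrical Ends}\label{cyl}

Let $M$ be of type ALH. Its end is a half-cylinder $(r_0,\infty)\times T$ over a flat $3$-torus, on which the hyperk\"ahler structure differs from the flat one by $\cO(e^{-\delta r})$. Chen and Chen \cite[Section~3]{CC3} show that $M$ is diffeomorphic to the minimal resolution of $(\R\times T)/\pm1$. Hence $M$ is simply connected, $b_2(M)=11$ and $\chi(M)=12$. By Lefschetz duality, the radical of the intersection form on $H_2(M,\Z)$ is $H_2(T,\Z)$. Let $L$ be the lattice of frequencies of $T$.

Integrating the geodesic equation from infinity gives, for each $x\in T$, a geodesic exponentially asymptotic to $r\mapsto(r,x)$. It depends smoothly on $x$, and we use these geodesics as coordinate lines. The function $g(\dd_r,\dd_l)$ is constant along them and tends to zero, so it vanishes. In suitable orthonormal coordinates on $T$ we then have
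\[\omega_i=dr\wedge e^i+e^j\wedge e^k,\qquad e^i=\sum_le_{il}\,dx_l=dx_i+\cO(e^{-\delta r}).\]
The dual frame $E_i=J_i\dd_r$ is parallel along the coordinate lines.

\begin{lem}\label{expansion} The matrix $e=(e_{il})$ has an asymptotic expansion $1+\sum_{\beta>0}e_\beta(r,x)e^{-\beta r}$, which may be differentiated term by term. Each $\beta$ is a sum of lengths of elements of $L$. Each $e_\beta$ is a polynomial in $r$ and a trigonometric polynomial in $x$.\end{lem}

\begin{proof} The equations $d\omega_i=0$ say that $e^j\wedge e^k$ is closed on $T$ and that $\dd_r(e^j\wedge e^k)=de^i$ ({\em cf.} \cite{Don}). Write $e^j\wedge e^k=\sum_l(\delta_{il}+v_{il})*dx_l$. Then $e$ is an analytic function of $v$, with $e=1+\frac12{\rm tr}\,v-v^{t}+O(|v|^2)$. The equations become
\[\sum_l\dd_lv_{il}=0,\qquad\dd_rv=Av+{\rm curl}\,N(v).\]
Here $Av={\rm curl}(\frac12{\rm tr}\,v-v^t)$, the curl is taken row by row, and $N$ is analytic and $O(|v|^2)$.

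On the Fourier mode $\mu=(\rho,0,0)$ with $\rho>0$, the constraint is $v_{i1}=0$. The equation $\dd_rv=Av$ keeps $v_{12}$, $v_{13}$ and $v_{23}-v_{32}$ constant, and gives
\begin{gather*}
\dd_r(v_{22}+v_{33})=-i\rho(v_{23}-v_{32}),\\
\dd_r(v_{22}-v_{33})=i\rho(v_{23}+v_{32}),\qquad\dd_r(v_{23}+v_{32})=-i\rho(v_{22}-v_{33}).
\end{gather*}
By rotational symmetry, $A$ acts on the mode $\mu$ as $|\mu|$ times an orthogonal conjugate of a fixed matrix with eigenvalues $0,\pm1$.

Take $\delta$ smaller than every nonzero $|\mu|$. Suppose that $v$ is a finite sum of the required form plus $\cO(e^{-ar})$, as is true for $a=\delta$. Then ${\rm curl}\,N(v)$ is such a sum plus $\cO(e^{-(a+\delta)r})$. Solve the equation mode by mode, using that $v$ decays. Up to $\cO(e^{-(a+\delta/2)r})$, one finds that $v$ is a finite sum forced by the right hand side, plus multiples of $e^{-|\mu|r+i\mu\cdot x}$ with $|\mu|<a+\delta$. The lemma follows by induction.\end{proof}

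For primitive $\lambda\in L$, let $T_\lambda\subset T$ be the $2$-torus orthogonal to $\lambda$, and let $J_\lambda=\sum\lambda_iJ_i/|\lambda|$.

\begin{prop}\label{isotrivial} Assume that the exponents of $e$ lie in a $\Q$-vector space $\Lambda\subset\R$. Let $\lambda\in L$ be primitive, with $|\lambda|\notin\Lambda$. Then $(M,J_\lambda)$ has an elliptic fibration over $\C$ whose smooth fibres are all isomorphic and homologous to $T_\lambda$.\end{prop}

\begin{proof} Rotate so that $\lambda\cdot x=\rho x_1$ with $\rho=|\lambda|$. Then $J_\lambda=J_1$, and the holomorphic $2$-form is $\Omega=(dr+ie^1)\wedge(e^2+ie^3)$.

We first solve $\db(r+ix_1+h)=0$ by a formal series $h$ with positive exponents in $\Lambda$. At each stage the leading term of the error has an exponent $\beta\in\Lambda$, $\beta>0$. This term is closed for the flat operator $\db$, because $\db^2=0$. Since $\beta\notin\Z\rho$, at least one of the commuting operators $\dd_r+i\dd_1$ and $\dd_2+i\dd_3$ is invertible on each space $\C[r]e^{-\beta r+i\mu\cdot x}$. The leading term can therefore be removed.

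By Borel's lemma we may realize $h$ as a function. Then $u_0=e^{\rho(r+ix_1+h)}$ satisfies $\db u_0\equiv0$. Let $u=u_0+f$ be the holomorphic function given by Lemma~\ref{dbar}. The operator $\db$ differs from the flat one by $\cO(e^{-\delta r})$, so repeated use of Lemma~\ref{fourier} shows that $f$ is asymptotic to a power series in $1/u_0$. Thus $u$ is proper and its distant fibres converge to translates of $T_\lambda$. Moreover, for each $N$ there is a local coordinate $w$ at $u=\infty$ with $w=u_0^{-1}(1+\cO(e^{-Nr}))$.

For $l=2,3$ let $p_l(w)$ be the integral of $(\Omega/d\log w)\wedge dx_l$ over the fibre. These functions are holomorphic and bounded near $w=0$. Their ratio does not depend on the choice of $w$, and it determines the complex structure of the fibre. Up to a fixed factor, the coefficient of $w^k$ in $p_l$ is
\[\int_{|w|=\epsilon}w^{-k}\,\Omega\wedge dx_l=\int_{\{r\}\times T}w^{-k}\,\Omega\wedge dx_l ,\]
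the two integrals being equal because the form is closed.

Let $0<k\rho<N$. As $r\to\infty$, the right hand side is $o(1)$ plus a finite sum of terms $q_\beta(r)e^{(k\rho-\beta)r}$, with $q_\beta$ a polynomial and $\beta\in\Lambda$. None of the numbers $k\rho-\beta$ is zero. As the integral is independent of $r$, it vanishes. Since $N$ is arbitrary, $p_2/p_3$ is constant. So the $j$-invariant of the fibres is constant and equal to that of $T_\lambda$.\end{proof}

\begin{prop}\label{infinite} The exponents of $e$ span an infinite dimensional $\Q$-vector space.\end{prop}

\begin{proof} Suppose that their span $\Lambda$ is finite dimensional. Let $\mu_1,\mu_2,\mu_3$ be a basis of $L$ and put $\lambda_n=\mu_1+n\mu_2$. The tori $T_{\lambda_n}$ contain a fixed closed geodesic and their areas tend to infinity. Their $j$-invariants therefore tend to infinity. By Lemma~\ref{lengths} we can choose $n$ so that Proposition~\ref{isotrivial} applies to both $\lambda=\lambda_n$ and $\lambda'=\lambda_{n+1}$, with $j\neq0,1728$ in both cases.

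The canonical bundle of $M$ is trivial. By adjunction, neither fibration has multiple fibres or $(-1)$-curves. By Kodaira's classification \cite[Chapter~V]{BHPV}, all the singular fibres are of type ${\rm I}_0^*$. Since $\chi(M)=12$, each fibration has two of them. Their components span a sublattice of type $D_4\oplus D_4$ in the rank $8$ lattice $H_2(M,\Z)/H_2(T,\Z)$. The discriminant group of $D_4$ has exponent $2$. So twice any class in $H_2(M,\Z)$ is an integral combination of these components, modulo $H_2(T,\Z)$.

For $\gamma\in H_2(M,\Z)$ put
\[\Pi(\gamma)=\frac{2\pi}{{\rm vol}\,T}\int_\gamma(\omega_1,\omega_2,\omega_3)\in\R^3 .\]
Then $\Pi(T_\lambda)=\lambda$ and $\Pi(H_2(T,\Z))=L$. On a $J_\lambda$-holomorphic curve, $\Pi$ is a positive multiple of $\lambda$. The multiplicities in a fibre of type ${\rm I}_0^*$ add up to $6$. Hence the first fibration has a fibre component $\gamma$ with $\Pi(\gamma)=a\lambda$ and $0<a\leq1/6$. Using the second fibration, we get $2a\lambda\in\R\lambda'+L$. But $\lambda,\lambda',\mu_3$ is a basis of $L$, so $2a\in\Z$. This is a contradiction.\end{proof}

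\begin{proof}[Proof of Theorem~\ref{main} for type {\rm ALH}] Let ${\bf R}$ be the symmetric matrix with entries $\Rm(\dd_r,E_i,E_l,\dd_r)$. The coordinate fields of $T$ are Jacobi fields, so $\dd_r^2e=-{\bf R}e$. Thus ${\bf R}$ has an expansion $\sum_{\beta>0}{\bf R}_\beta e^{-\beta r}$.

Every exponent of $e$ lies in the $\Q$-span of those of ${\bf R}$. Otherwise the least exception $\beta$ would satisfy $\dd_r^2(e_\beta e^{-\beta r})=0$, which forces $e_\beta=0$. By Proposition~\ref{infinite}, the exponents of ${\bf R}$ span an infinite dimensional space.

Choose $x\in T$ and a unit vector $\xi$ outside countably many proper analytic subsets, so that $y(r)=\xi^t{\bf R}(r,x)\xi$ has the same exponents as ${\bf R}$. Then $y^{(j)}=\kappa_j(\dd_r,\sum\xi_iE_i)$. With $\beta_i,\psi_i$ as in Lemma~\ref{torus}, the series $D_{\psi_i}y$ begins with $q_i(r)e^{-\beta_ir}$, for a nonzero polynomial $q_i$. The determinant $\det(D_{\psi_i}y^{(j)})$ begins with the Wronskian of these linearly independent functions, so it is not zero. Lemma~\ref{torus} completes the proof.\end{proof}

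\section{Appendix}\label{appendix}

\subsection{Lengths of Lattice Vectors}

\begin{lem}\label{lengths} Let $\mu_1,\mu_2$ be linearly independent vectors in a Euclidean space, and let $\Lambda\subset\R$ be a finite dimensional $\Q$-vector space. There are arbitrarily large integers $n$ such that neither $|\mu_1+n\mu_2|$ nor $|\mu_1+(n+1)\mu_2|$ lies in $\Lambda$.\end{lem}

\begin{proof} The quadratic polynomial $q(t)=|\mu_1+t\mu_2|^2$ has nonreal roots, so $q(t)q(t+1)$ has nonzero discriminant. Let $k$ be the field generated by $\Lambda$ and the coefficients of $q$. Cassels \cite{Ca} showed that a finitely generated field of characteristic zero embeds in $\Q_p$ for infinitely many $p$, in such a way that finitely many given nonzero elements become units. Apply this to $k$, the nonzero coefficients of $q$, and the discriminant. By the Hasse--Weil bound, there are $p/4+O(\sqrt p)$ classes $n$ modulo $p$ for which $q(n)$ and $q(n+1)$ are both quadratic nonresidues. For $n$ in such a class, neither is a square in $k$.\end{proof}

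\subsection{Analysis on the End}

On each of our ends, the curvature and its derivatives are bounded. The injectivity radius is at least a negative power of $r$, and distances and volumes grow polynomially in $r$. Local elliptic estimates therefore hold with constants of polynomial growth.

\begin{lem}\label{dbar} Fix a parallel complex structure on $M$. Let $u_0$ be a function on the end with $\db u_0\equiv0$. There is a holomorphic function $u$ on $M$ such that $u-u_0$ and its derivatives have polynomial growth.\end{lem}

\begin{proof} Extend $u_0$ smoothly to $M$. Subtract from $\db u_0$ its orthogonal projection on the $L^2$-closure of $\db C_c^\infty(M)$. The remainder is killed by $\db$ and $\db^*$, so it is an $L^2$ harmonic $1$-form. By Bochner's formula it is parallel, and it vanishes because $M$ has infinite volume. Thus $\db u_0=\lim\db f_n$ in $L^2$, with $f_n$ compactly supported.

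For compactly supported $f$ one has $\|df\|^2=2\|\db f\|^2$. So the $df_n$ converge in $L^2$. After subtracting constants, the $f_n$ converge locally to a function $f$ with $\db f=\db u_0$ and $df\in L^2$. The Laplacian of $f$ is negligible, so elliptic estimates bound $df$ and its derivatives polynomially. Take $u=u_0-f$.\end{proof}

The next proof uses Agmon's method of exponential weights \cite{Ag}.

\begin{lem}\label{agmon} Consider an end of type {\rm ALG}$^*$ or {\rm ALH}$^*$ satisfying {\rm (A)}. Let $\alpha$ be a tensor with average zero under the circle action, which has polynomial growth together with its derivatives. Assume that $\nabla^*\nabla\alpha\equiv W\alpha$ for an endomorphism $W=\cO(1)$. Then $\alpha$ is negligible.\end{lem}

\begin{proof} We have $|K|^2\leq C/V^0$ and $|\nabla K|\to0$. Let $\gamma$ be a tensor with average zero, supported where $r$ is large. The Poincar\'e inequality on the orbits bounds $\gamma$ by ${\mathcal L}_K\gamma$, and $|{\mathcal L}_K\gamma|\leq|K||\nabla\gamma|+C|\nabla K||\gamma|$. Hence $\int V^0|\gamma|^2\leq C\int|\nabla\gamma|^2$.

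Fix $N>0$. Let $\phi=\chi(r)\exp(N\min(r,2R'-r))$, where $\chi$ is a cutoff function rising from $0$ to $1$ on $[R,R+1]$, and $R'>R+1$. Take $\gamma=\phi\alpha$ and integrate by parts:
\begin{align*}
\int V^0\phi^2|\alpha|^2&\leq C\int\phi^2\,\re\langle\nabla^*\nabla\alpha,\alpha\rangle+C\int|d\phi|^2|\alpha|^2\\
&\leq C'(1+N^2)\int\phi^2|\alpha|^2+C_{N,R}.
\end{align*}
Here $C'$ is independent of $N$, $R$ and $R'$, and $C_{N,R}$ is independent of $R'$. Since $V^0\to\infty$, the first term on the right can be absorbed when $R$ is large. Letting $R'\to\infty$ gives $e^{Nr}\alpha\in L^2$. As $N$ is arbitrary, elliptic estimates show that $\alpha$ is negligible.\end{proof}

\begin{lem}\label{fourier} Let $T$ be a flat torus of dimension $2$ or $3$, with a primitive frequency $\lambda$ such that $\lambda\cdot x=\rho x_1$, $\rho>0$. Put $D_1=\dd_r+i\dd_1$, and put $D_2=\dd_2$ or $D_2=\dd_2+i\dd_3$ according to the dimension. Let $f=\cO(e^{-\beta r})$ on $(r_0,\infty)\times T$. Assume that $D_1f$ and $D_2f$ are $\cO(e^{-\beta'r})$, with $\beta'>\beta$. Then there are constants $a_k$ such that
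\[f=\sum_{\beta\leq k\rho<\beta'}a_ke^{-k\rho(r+ix_1)}+\cO(e^{-\beta''r})\qquad\mbox{for all }\beta''<\beta' .\]\end{lem}

\begin{proof} The projection of $L$ along $\lambda$ is a lattice. So the symbol of $D_2$ is bounded below on the frequencies outside $\Z\lambda$, and these modes of $f$ have sum $\cO(e^{-\beta'r})$. The coefficient $f_k$ of $e^{-ik\rho x_1}$ satisfies $f_k'+k\rho f_k=\cO(e^{-\beta'r})$, with bounds decreasing rapidly in $k$. Integrate this equation from infinity if $k\rho<\beta'$, and from a fixed value of $r$ otherwise.\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon. {\em Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Princeton University Press, 1982.

\bibitem{AH} M.~Atiyah and N.~Hitchin. {\em The Geometry and Dynamics of Magnetic Monopoles}. Princeton University Press, 1988.

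\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven. {\em Compact Complex Surfaces}. Springer, second edition, 2004.

\bibitem{BHJ} P.~Berglund, T.~H\"ubsch, and V.~Jejjala. What to do with a Ricci-flat Calabi--Yau metric? {\tt arXiv:2605.23900}, 2026.

\bibitem{Ca} J.~W.~S. Cassels. An embedding theorem for fields. {\em Bull. Austral. Math. Soc.}, 14:193--198, 1976.

\bibitem{CC1} G.~Chen and X.~Chen. Gravitational instantons with faster than quadratic curvature decay (I). {\em Acta Math.}, 227, 2021.

\bibitem{CC3} G.~Chen and X.~Chen. Gravitational instantons with faster than quadratic curvature decay (III). {\em Math. Ann.}, 380, 2021. {\tt arXiv:1603.08465}.

\bibitem{CV} G.~Chen and J.~Viaclovsky. Gravitational instantons with quadratic volume growth. {\tt arXiv:2110.06498}.

\bibitem{CH} S.~Cherkis and N.~Hitchin. Gravitational instantons of type $D_k$. {\em Comm. Math. Phys.}, 260:299--317, 2005.

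\bibitem{CJL} T.~Collins, A.~Jacob, and Y.-S. Lin. The Torelli theorem for $ALH^*$ gravitational instantons. {\tt arXiv:2111.09260}.

\bibitem{Don} S.~Donaldson. Boundary value problems in dimensions 7, 4 and 3 related to exceptional holonomy. In {\em Geometry and Physics}, volume~I. Oxford University Press, 2018.

\bibitem{Do} M.~R. Douglas. Calabi--Yau metrics and string compactification. {\tt arXiv:1503.02899}, 2015.

\bibitem{EH} T.~Eguchi and A.~J. Hanson. Asymptotically flat self-dual solutions to Euclidean gravity. {\em Phys. Lett. B}, 74:249--251, 1978.

\bibitem{FXY} J.~Fu, Y.~Xiao, and S.-T. Yau. Explicit Ricci-flat metrics on Kummer K3 surfaces. {\tt arXiv:2610.11077}, 2026.

\bibitem{GMN} D.~Gaiotto, G.~Moore, and A.~Neitzke. Four-dimensional wall-crossing via three-dimensional field theory. {\em Comm. Math. Phys.}, 299:163--224, 2010.

\bibitem{GH} G.~W. Gibbons and S.~W. Hawking. Gravitational multi-instantons. {\em Phys. Lett. B}, 78:430--432, 1978.

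\bibitem{He} H.-J. Hein. Gravitational instantons from rational elliptic surfaces. {\em J. Amer. Math. Soc.}, 25:355--393, 2012.

\bibitem{HSVZ} H.-J. Hein, S.~Sun, J.~Viaclovsky, and R.~Zhang. Nilpotent structures and collapsing Ricci-flat metrics on the K3 surface. {\em J. Amer. Math. Soc.}, 35:123--209, 2022.

\bibitem{HSVZ2} H.-J. Hein, S.~Sun, J.~Viaclovsky, and R.~Zhang. Asymptotically Calabi metrics and weak Fano manifolds. {\tt arXiv:2111.09287}.

\bibitem{Ho} O.~H\"older. Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen. {\em Math. Ann.}, 28:1--13, 1887.

\bibitem{KTZ} S.~Kachru, A.~Tripathy, and M.~Zimet. K3 metrics. Preprint, 2020.

\bibitem{Kr} P.~B. Kronheimer. The construction of ALE spaces as hyper-K\"ahler quotients. {\em J. Differential Geom.}, 29:665--683, 1989.

\bibitem{OV} H.~Ooguri and C.~Vafa. Summing up Dirichlet instantons. {\em Phys. Rev. Lett.}, 77:3296--3298, 1996.

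\bibitem{Os} A.~Ostrowski. \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen. {\em Math. Z.}, 8:241--298, 1920.

\bibitem{PS} M.~van der Put and M.~F. Singer. {\em Galois Theory of Linear Differential Equations}. Springer, 2003.

\bibitem{SZ} S.~Sun and R.~Zhang. Collapsing geometry of hyperk\"ahler 4-manifolds and applications. {\em Acta Math.}, 233, 2024.

\bibitem{TY} G.~Tian and S.-T. Yau. Complete K\"ahler manifolds with zero Ricci curvature, I. {\em J. Amer. Math. Soc.}, 3:579--609, 1990.

\bibitem{Wa} F.~Wadleigh. Taylor--Dirichlet series and algebraic differential-difference equations. {\em Proc. Amer. Math. Soc.}, 80:83--89, 1980.

\end{thebibliography}
\end{document}
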